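\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A biofilm model with general transition functions]{Existence and exponential equilibration for a biofilm cross-diffusion system with general transition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the degenerate and singular cross-diffusion system of Rahman, Sudarsan and Eberl for multi-species biofilms, with arbitrary diffusivities and in any dimension. Daus, Mili\v si\'c and Zamponi constructed global weak solutions for positive boundary data and for transition functions that vanish exponentially fast at saturation. We construct them for every continuous, positive, nonincreasing transition function and for boundary data that may vanish. In the previously known case we gain almost a full power in the integrability of the singularity. The proof uses two new families of entropies. We also improve the known algebraic convergence to the steady state to exponential convergence, at the rate of the linearized problem, and we prove weak--strong uniqueness for unequal diffusivities.
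\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the model of Rahman, Sudarsan and Eberl \cite{RSE15} for a biofilm made of $n$ species. The volume fractions $u=(u_1,\ldots,u_n)$ and the total biomass $M=\sum_i u_i$ satisfy
\begin{equation}\label{eq}
\pa_t u_i-\alpha_i\Div\left(p(M)^2\na\frac{u_iq(M)}{p(M)}\right)=r_i(u)\quad\mbox{in }\Omega\subset\R^d,\ t>0,
\end{equation}
for $i=1,\ldots,n$, together with
\begin{equation}\label{bc}
u(0)=u^0\mbox{ in }\Omega,\qquad u=u_D\mbox{ on }\Gamma_D,\qquad\mbox{no flux through }\pa\Omega\setminus\Gamma_D.
\end{equation}
The transition function $p$ describes how readily a site accepts new biomass. It determines $q$ through
\begin{equation}\label{defq}
g(M):=\frac{q(M)}{p(M)}=\frac{\Phi(M)}{M},\qquad
\Phi(M)=\int_0^M\frac{Q'(s)}{p(s)^2}\,ds,\qquad
Q(M)=\int_0^M\frac{s^a\,ds}{(1-s)^b}.
\end{equation}
For a single species the diffusion term is then $\alpha_1\Delta Q(M)$, which degenerates at $M=0$ and is singular at $M=1$. We use the sets
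\[
\cD=\{u\in(0,\infty)^n:M<1\},\qquad \cD_0=\{u\in[0,\infty)^n:M<1\},
\]
and the abbreviations
\[
v=g(M)u,\quad V=\sum_iv_i=\Phi(M),\quad P=p(M)^2,\quad J_i=P\na v_i,\quad R=\sum_ir_i .
\]

Daus, Mili\v si\'c and Zamponi \cite{DMZ19} found the entropy density
\begin{equation}\label{defh}
h(u)=\sum_{i=1}^n(u_i\log u_i-u_i+1)+\int_0^M\log g(s)\,ds,\qquad w_i:=\pa_ih(u)=\log v_i .
\end{equation}
For $u_D\in\cD$ put $w_D=h'(u_D)$ and $h^*(u|u_D)=h(u)-h(u_D)-w_D\cdot(u-u_D)$. The relative entropy and its dissipation are
\[
H[u]=\int_\Omega h^*(u|u_D)\,dx,\qquad I[u]=\int_\Omega\iota\,dx,\qquad
\iota=\sum_{i=1}^n\alpha_iP\frac{|\na v_i|^2}{v_i},
\]
with $0/0=0$. The existence theorem of \cite{DMZ19} assumes $a,b>1$, $u_D\in\cD$, positive initial data with $\sup M^0<1$, and
\begin{equation}\label{oldp}
\lim_{M\to1}-(1-M)^{1+\kappa}\frac{p'(M)}{p(M)}=c\quad\mbox{for some }\kappa,c>0.
\end{equation}
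Condition \eqref{oldp} forces $p$ to vanish exponentially fast at $M=1$. It excludes the basic volume-filling law $p(M)=1-M$ and all its powers. The condition $u_D\in\cD$ excludes a boundary that is free of biomass, or of one of the species.

Both restrictions reflect limitations of the entropy $h$. First, $w_D$ is infinite if a component of $u_D$ vanishes. Second, let
\begin{equation}\label{defL}
m(M)=p(M)^2\Phi(M)=Mp(M)q(M),\qquad \Lambda(M)=\int_0^M\frac{Q'(s)}{\sqrt{m(s)}}\,ds .
\end{equation}
The dissipation bounds $\Lambda(M)^2$ and $|J|^2/m$ in $L^1$. Under \eqref{oldp}, $m/\Lambda^2\to0$ at saturation, so the fluxes of approximate solutions cannot concentrate. If $p$ is a power of $1-M$ and $b>1$, then $m$ and $\Lambda^2$ are comparable, and one only gets an $L^1$ bound for the fluxes.

We remove both restrictions. For the first, we deform $h$ into a convex entropy whose gradient stays finite when components vanish (Lemma \ref{lem.theta}). For the second, we note that the total flux is $P\na(\alpha\cdot v)$, so that $\alpha\cdot v$ acts as a pressure. One would like to test the equation for $M$ with functions of this pressure, but for unequal $\alpha_i$ this does not produce a time derivative. We construct a correction that does, and whose cost is small near saturation (Lemma \ref{lem.E}).

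\subsection{State of the art}
The single-species model was analyzed in \cite{EZE09}. For the system \eqref{eq}, the paper \cite{DMZ19} builds on the entropy method of \cite{BFPS10,Ju15,ZJ17}. Besides existence, it proves $\|u(t)-u_D\|_{L^2}^2\le C/(1+t)$ for $b\ge2$ and dissipative reactions, and uniqueness for equal $\alpha_i$ and special reactions. Exponential decay is observed there numerically and left open. A finite-volume scheme was shown to converge in \cite{DJZ21} for $a,b\ge1$ and equal $\alpha_i$, again under \eqref{oldp} and for $u_D\in\cD$. To our knowledge, these are the best results available for \eqref{eq}.

The large-time behavior of other degenerate volume-filling models is studied in \cite{CJLL24}. In \cite{GJ26}, exponential decay for a class of cross-diffusion systems without reactions is derived from new convex Sobolev inequalities. Weak--strong uniqueness for cross-diffusion systems is proved in \cite{CJ19,HJ26,GHJ26}. The general theorems of \cite{GHJ26} require bounded Lipschitz diffusion coefficients with a nondegenerate diagonal part, so they do not apply to \eqref{eq}.

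Several of our tools have precedents. Entropies were modified near vanishing densities, by a different gluing construction, in \cite{BRZ22,GHJ26}. An implicit scheme without higher-order regularization was used in \cite{DLMT15}. Recovering the linearized rate from an entropy inequality is a familiar strategy for scalar equations \cite{BBDGV09}. Cut-offs in relative entropy arguments appear in \cite{Fis17,CJ19}.

\subsection{Mathematical assumptions}
For a function $f$ on $\cD_0$ we write $f=o(\Lambda^2)$ if for every $\eps>0$ there is $C_\eps$ with $|f(u)|\le\eps\Lambda(M)^2+C_\eps$ on $\cD_0$. If $u_D\in\cD$, a \emph{majorant} of $r$ is a function $f\in C(\cD_0)$ such that
\[
f=o(\Lambda^2),\qquad r(u)\cdot(w-w_D)\le f(u)\quad\mbox{for }u\in\cD .
\]
We set $\Psi(M)=\int_0^M\log_+\Phi(s)\,ds$ and write $\av{\cdot}$ for the mean over $\Omega$. The following hypotheses are in force throughout.
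\begin{enumerate}
\item[(H1)] $\Omega$ is a bounded connected Lipschitz domain, and $\Gamma_D$ is empty or has positive surface measure. Moreover $\alpha_i>0$, $a>0$, $b\ge1$, and $p:[0,1)\to(0,\infty)$ is continuous and nonincreasing.
\item[(H2)] $u_D\in\cD_0$ is constant, $u^0:\Omega\to\overline\cD$ is measurable, and $\Psi(M^0)\in L^1(\Omega)$.
\item[(H3)] $r\in C(\cD_0;\R^n)$, $r_i(u)\ge0$ if $u_i=0$, $|r|=o(\Lambda^2)$, and one of the following holds:
\begin{enumerate}
\item[(a)] $R_+\log_+\Phi(M)=o(\Lambda^2)$;
\item[(b)] $u_D\in\cD$, $pq=o(\Lambda^2)$, and $r$ has a majorant.
\end{enumerate}
\item[(H4)] If $\Gamma_D=\emptyset$, then $\av{M^0}<1$ and $R\le C_R(1-M)$ for some $C_R\ge0$. In this case $u_D\in\cD$ is only a reference state.
\end{enumerate}
The condition on $\Psi(M^0)$ says that the initial entropy is finite. Here are three examples with $|\Gamma_D|>0$; see Lemmas \ref{lem.basic} and \ref{lem.asy}.
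\begin{itemize}
\item Let $p(M)=(1-M)^k$ with $k\ge0$, and let $b>1$. Then every measurable $u^0:\Omega\to\overline\cD$ is allowed, including data with empty or saturated regions. So is every $u_D\in\cD_0$, including $u_D=0$. The growth conditions hold if $|r|\le C(1-M)^{-\mu}$ with $\mu<b-1$.
\item For every $p$ as in (H1), the growth conditions hold if $r$ is bounded and $R\le0$ near $M=1$.
\item The hypotheses of \cite[Theorem 1]{DMZ19} imply ours, with (H3)(b). This is checked in the Appendix.
\end{itemize}

\subsection{Structure of the paper}
Section \ref{sec.main} states the three theorems, and Section \ref{sec.aux} constructs the new entropies. Existence, decay and uniqueness are proved in Sections \ref{sec.ex}, \ref{sec.decay} and \ref{sec.uniq}. The Appendix compares our hypotheses with those of \cite{DMZ19}.

\section{Main results}\label{sec.main}

Let $\Omega_T=\Omega\times(0,T)$, and let $H^1_D$ consist of the functions in $H^1(\Omega)$ with zero trace on $\Gamma_D$. A measurable function $u:\Omega\times(0,\infty)\to\cD_0$ is a \emph{weak solution} if it has the following two properties.

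First, for every $T>0$ and every compactly supported Lipschitz function $F$ on $[0,\infty)^n$,
\begin{equation}\label{trunc}
F(v)-F(v_D)\in L^2(0,T;H^1_D),\qquad v_D=g(M_D)u_D .
\end{equation}
This contains the Dirichlet condition. It also defines $\na v$ almost everywhere: on $\{V<L\}$ we set $\na v_i=\na F(v)$, where $F(v)=v_i$ for $V\le L$.

Second, $\Lambda(M)^2$, $J_i$ and $r_i(u)$ belong to $L^1(\Omega_T)$ for every $T>0$, and
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega\big(-u_i\pa_t\phi+\alpha_iJ_i\cdot\na\phi-r_i(u)\phi\big)\,dxdt=\int_\Omega u_i^0\phi(0)\,dx
\end{equation}
for all Lipschitz functions $\phi$ that vanish on $\Gamma_D$ and for large $t$.

Suppose that $u_D\in\cD$ and that $r$ has a majorant. A weak solution is an \emph{entropy solution} if, for every majorant $f$,
\begin{equation}\label{EI}
H[u(t)]+\int_s^tI[u]\,dt'\le H[u(s)]+\int_s^t\!\!\int_\Omega f(u)\,dxdt'
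\end{equation}
holds for $s=0$ (with $u(0)=u^0$) and a.e.\ $t>0$, and, in case $\Psi=o(\Lambda^2)$, also for a.e.\ $0<s<t$.

\begin{theorem}[Existence theorem]\label{thm.ex}
Under {\rm(H1)--(H4)}, problem \eqref{eq}--\eqref{bc} has a global weak solution. In particular, $u_i\ge0$ and $M<1$ almost everywhere. This solution has the following additional properties.
\begin{enumerate}
\item[\rm(i)] If $u_D\in\cD$ and $r$ has a majorant, it is an entropy solution.
\item[\rm(ii)] Suppose that $b>1$, $\sup M^0<1$, $R\le C(1-M)^{-\mu}$ with $\mu<b-1$, and
\begin{equation}\label{K}
\Phi'(M)/\Phi(M)\asymp(1-M)^{-1-\kappa}\quad\mbox{as }M\to1,\quad\mbox{for some }\kappa\ge0 .
\end{equation}
Then $(1-M)^{-s}\in L^1(\Omega_T)$ for all $s<b+\kappa$ and $T>0$.
\end{enumerate}
\end{theorem}

Here $\asymp$ means that the quotient lies between two positive constants. Condition \eqref{K} holds with $\kappa=0$ for $p=(1-M)^k$, and it follows from \eqref{oldp}. In the latter case \cite{DMZ19} reaches the exponent $s=b+\kappa-1$. The conditions $b\ge1$ and $\mu<b-1$ are sharp in the sense of Remark \ref{rem.sharp}.

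For the second result, let $\lambda_1$ be the smallest positive eigenvalue of $-\Delta$ with form domain $H^1_D$. The diffusion matrix of \eqref{eq} is
\begin{equation}\label{defA}
A(u)=\diag(\alpha_iPv_i)\,h''(u).
\end{equation}
For $u\in\cD$ it is self-adjoint and positive in the scalar product given by $h''(u)$. Let $\omega_1>0$ be the smallest eigenvalue of $A(u_D)$.

\begin{theorem}[Exponential convergence to the steady state]\label{thm.decay}
Let $u_D\in\cD$, let $p$ be locally Lipschitz on $(0,1)$, and let $\Psi=o(\Lambda^2)$. Assume that $r(u)\cdot(w-w_D)\le0$ on $\cD$. If $\Gamma_D=\emptyset$, assume that $r=0$ and $u_D=\av{u^0}$. Then every entropy solution satisfies
\[
\tfrac12\|u(t)-u_D\|_{L^2(\Omega)}^2\le H[u(t)]\le Ce^{-2\lambda_1\omega_1t}\quad\mbox{for a.e. }t>0,
\]
where $C$ depends only on $H[u^0]$, $u_D$, $\Omega$, $\Gamma_D$ and the diffusion coefficients.
\end{theorem}

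The condition $\Psi=o(\Lambda^2)$ holds if $\log p\in L^1(0,1)$, and also in the setting of \cite{DMZ19}. So Theorem \ref{thm.decay} proves the exponential decay suggested by the simulations in \cite{DMZ19}, without the restriction $b\ge2$.

The rate is the spectral gap of the linearized diffusion operator, and in general it cannot be improved. Indeed, let $n\ge2$, $\alpha_i=1$ and $r=0$, so that $\omega_1=p(M_D)q(M_D)$. If $\varphi_1$ is an eigenfunction for $\lambda_1$ and $\eps$ is small, then $u_D+\eps e^{-\lambda_1\omega_1t}\varphi_1(1,-1,0,\ldots,0)$ is an entropy solution.

For the third result, a \emph{strong solution} on $[0,T]$ is a Lipschitz function $\bar u:\overline\Omega\times[0,T]\to\cD$ with $\bar u=u_D$ on $\Gamma_D$ and
\begin{equation}\label{strong}
\int_\Omega\big(\pa_t\bar u_i\,\phi+\alpha_i\bar J_i\cdot\na\phi-r_i(\bar u)\phi\big)dx=0\quad\mbox{for a.e. $t$ and all }\phi\in H^1_D .
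\end{equation}
Bars denote quantities computed from $\bar u$.

\begin{theorem}[Weak--strong uniqueness]\label{thm.uniq}
Let $p$ and $r$ be locally Lipschitz on $(0,1)$ and $\cD$, respectively. Let $u$ be an entropy solution, and let $\bar u$ be a strong solution on $[0,T]$ with $\bar u(0)=u^0$. Then $u=\bar u$ a.e.\ in $\Omega_T$.
\end{theorem}

No relation between the $\alpha_i$ is needed. We do not prove uniqueness for unequal $\alpha_i$ in the absence of a strong solution.

\section{Auxiliary results}\label{sec.aux}

Let $\alpha_*=\min_i\alpha_i$ and $\alpha^*=\max_i\alpha_i$. We measure gradients by
\[
\cJ=\frac{|J|^2}{pq}=\frac{P}{g}|\na v|^2 .
\]
We use two standard inequalities for $F\in H^1(\Omega)$. The Poincar\'e inequality
\begin{equation}\label{P1}
\int_\Omega F^2dx\le C\int_\Omega|\na F|^2dx
\end{equation}
holds if $F\in H^1_D$ and $|\Gamma_D|>0$. It also holds, with $C=C(\delta)$, if $|\{F=0\}|\ge\delta>0$. Combined with the Sobolev and H\"older inequalities, it gives an exponent $\nu\in(0,1]$ such that
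\begin{equation}\label{P2}
\int_\Omega F^2dx\le C|\{F\ne0\}|^\nu\int_\Omega|\na F|^2dx\qquad\mbox{if }|\{F\neq0\}|\le|\Omega|/2 .
\end{equation}

\begin{lemma}[Bounds valid for every $p$]\label{lem.basic}
The map $\Phi:[0,1)\to[0,\infty)$ is a convex $C^1$ bijection, $g$ is increasing, and $\Lambda(M)\to\infty$ as $M\to1$. Moreover,
\begin{gather}
m\le Q\le\tfrac14\Lambda^2,\qquad pq\le C(1+\Lambda^2),\qquad \frac{\Phi}{\Phi'}\le(1-M)\log\frac1{1-M},\label{basic1}\\
|\na\Lambda(M)|^2=m|\na\log V|^2\le\min\Big\{\frac{\iota}{\alpha_*},\frac{n\cJ}{M}\Big\}\quad\mbox{where }M>0.\label{basic2}
\end{gather}
The function $h-\Psi(M)$ is bounded. If $\log p\in L^1(0,1)$, then $\Psi$ is bounded.
\end{lemma}

\begin{proof}
The derivative $\Phi'=Q'/p^2$ is increasing and $Q/p(0)^2\le\Phi\le Q/p^2$. Since $b\ge1$, $Q$ is unbounded. This gives the claims on $\Phi$ and $g$, and $m\le Q$. Near $0$ we have $\Phi\asymp m\asymp Q\asymp M^{a+1}$. So $\Lambda$ is finite, $\Lambda\ge\int_0^MQ'Q^{-1/2}ds=2\sqrt Q$, and $pq\le Q/M\le C(1+Q)$. Next,
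\[
\frac\Phi{\Phi'}=\frac m{Q'}\le\frac Q{Q'}=\int_0^M\Big(\frac sM\Big)^a\Big(\frac{1-M}{1-s}\Big)^bds\le\int_0^M\frac{1-M}{1-s}\,ds .
\]
Since $\Lambda'=\sqrt m\,\Phi'/\Phi$, we have $|\na\Lambda(M)|^2=P|\na V|^2/V$, and \eqref{basic2} follows from the Cauchy--Schwarz inequality. The last two claims follow from $\log g=\log\Phi-\log M$ and the above bounds for $\Phi$.
\end{proof}

\begin{lemma}[Asymptotic behavior]\label{lem.asy}
Let $b>1$. Then \eqref{K} holds under \eqref{oldp}, with the same $\kappa$, and for $p=(1-M)^k$, $k\ge0$, with $\kappa=0$. If \eqref{K} holds, then as $y=1-M\to0$,
\[
pq\asymp y^{1+\kappa-b},\qquad(\Lambda')^2\asymp y^{-1-b-\kappa},\qquad\Lambda^2\asymp y^{1-b-\kappa},\qquad
\log\Phi\asymp\begin{cases}y^{-\kappa},&\kappa>0,\\ |\log y|,&\kappa=0.\end{cases}
\]
\end{lemma}

\begin{proof}
Under \eqref{oldp}, l'H\^opital's rule gives $y^{1+\kappa-b}p^{-2}/\Phi\to2c$, as in \cite{DMZ19}. For $p=y^k$ we have $\Phi'\asymp y^{-b-2k}$ and $\Phi\asymp y^{1-b-2k}$. The remaining claims follow from $m=Q'\Phi/\Phi'$ and $(\Lambda')^2=Q'\Phi'/\Phi$ by integration.
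\end{proof}

In the next two lemmas, inequalities involving gradients refer to $H^1$ functions $u$ with values in a compact subset of $\cD$. Let $\theta_0=\alpha_*/(4n\alpha^*)$. We set $h_0=h$ and, for $0<\theta\le\theta_0$,
\[
h_\theta(u)=\sum_{i=1}^n\frac{u_i^{1+\theta}}{\theta(1+\theta)}+\Theta(M),\qquad
\Theta''(M)=M^\theta\frac{g'(M)}{g(M)},\quad\Theta(0)=\Theta'(0)=0 .
\]
This is well defined, since $Mg'/g\to a$ as $M\to0$. Integrating $\Theta''\le(\log g)'$ from $1/2$ to $M$, we get
\begin{equation}\label{Theta}
0\le\Theta'(M)\le C+\log_+\Phi(M).
\end{equation}
In particular, $h_\theta'$ is continuous on $\cD_0$ if $\theta>0$.

\begin{lemma}[An entropy for vanishing boundary data]\label{lem.theta}
For $0\le\theta\le\theta_0$,
\[
h_\theta''\ge\mathrm{Id}\quad\mbox{on }\cD,\qquad
\sum_{i=1}^n\alpha_iJ_i\cdot\na\pa_ih_\theta(u)\ge\frac{\alpha_*}2\cJ .
\]
\end{lemma}

\begin{proof}
For all these $\theta$ we have $\pa_{ij}h_\theta=u_i^{\theta-1}\delta_{ij}+M^\theta g'/g$, which proves the first claim. Put $z_i=u_i/M$. Since $w_i=\log u_i+\log g$,
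\[
J_i=mz_i\na w_i,\qquad \na\pa_ih_\theta(u)=M^\theta\big(z_i^\theta\na w_i+(1-z_i^\theta)\na\log g\big).
\]
In $\na\log V=\na\log M+\na\log g$, both terms on the right are nonnegative multiples of $\na M$. With $X^2=\sum_iz_i^{1+\theta}|\na w_i|^2$, it follows that
\[
|\na\log g|\le|\na\log V|=\Big|\sum_jz_j\na w_j\Big|\le\sqrt n\,X .
\]
For $0<z\le1$ we have $z^{1/4}|\log z|\le2$, and hence $z(1-z^\theta)\le\theta z|\log z|\le2\theta z^{(1+\theta)/2}$. Therefore $\sum_iz_i(1-z_i^\theta)|\na w_i|\le2\theta\sqrt n\,X$, and
\[
\sum_i\alpha_iJ_i\cdot\na\pa_ih_\theta(u)\ge(\alpha_*-2n\theta\alpha^*)\,mM^\theta X^2\ge\frac{\alpha_*}2mM^\theta X^2 .
\]
Finally, $mM^\theta X^2=(P/g)\sum_iu_i^{\theta-1}|\na v_i|^2\ge\cJ$.
\end{proof}

We turn to the second family of entropies. For $u\in\cD$ define
\[
\ell(u)=\log\frac{\alpha\cdot u}{\alpha_*M},\qquad
\Pi=\log\frac{\alpha\cdot v}{\alpha_*}=\log\Phi(M)+\ell(u),\qquad \hM=\Phi^{-1}(e^\Pi).
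\]
Then $0\le\ell\le\ell^*:=\log(\alpha^*/\alpha_*)$, and so $\hM\ge M$. Let $k_*=\ell^*+\log_+\Phi(1/2)+1$. For a convex function $\gamma\in C^2(\R)$ that vanishes on $(-\infty,k_*]$, we set
\begin{gather*}
E_\gamma(u)=\int_0^M\gamma\big(\log\Phi(s)+\ell(u)\big)\,ds,\\
[\gamma]=\sup_{0\le l\le\ell^*}\bigg\{\int_0^1(\gamma'+\gamma'')\big(\log\Phi(s)+l\big)\,ds+\sup_{0<s<1}\gamma'\big(\log\Phi(s)+l\big)\frac{\Phi(s)}{\Phi'(s)}\bigg\}.
\end{gather*}

\begin{lemma}[Pressure entropies]\label{lem.E}
There is a constant $C_*$, depending only on $n$, $d$ and the $\alpha_i$, such that
\begin{gather}
E_\gamma''\ge-C_*[\gamma]\,\mathrm{Id},\qquad|\pa_iE_\gamma-\gamma(\Pi)|\le C_*[\gamma]\quad\mbox{on }\cD,\label{E1}\\
\sum_{i=1}^n\alpha_iJ_i\cdot\na\pa_iE_\gamma(u)\ge\alpha_*\gamma'(\Pi)|\na\Lambda(\hM)|^2-C_*[\gamma]\,\cJ .\label{E2}
\end{gather}
\end{lemma}

\begin{proof}
The functions $E_\gamma$ and $\gamma(\Pi)$ vanish near $\{M\le1/2\}$. So we may assume $M\ge1/2$, and there $\ell$ has bounded first and second derivatives. Write $E_\gamma(u)=\cE(M,\ell(u))$. Then $\cE\in C^2$ and
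\[
\cE_M=\gamma(\Pi),\quad\cE_{MM}=\gamma'(\Pi)\frac{\Phi'}\Phi,\quad\cE_{M\ell}=\gamma'(\Pi),\quad
|\cE_\ell|+|\cE_{\ell\ell}|+\gamma'(\Pi)\frac\Phi{\Phi'}\le[\gamma].
\]
Thus $\pa_iE_\gamma=\gamma(\Pi)+\cE_\ell\,\pa_i\ell$, which gives the second part of \eqref{E1}. For $\xi\in\R^n$ put $x_1=\sum_i\xi_i$ and $x_2=\ell'(u)\cdot\xi$. Completing the square in $x_1$, we find
\begin{align*}
\xi\cdot E_\gamma''\xi&=\gamma'(\Pi)\Big(\frac{\Phi'}\Phi x_1^2+2x_1x_2\Big)+\cE_{\ell\ell}x_2^2+\cE_\ell\,\xi\cdot\ell''\xi\\
&\ge-\gamma'(\Pi)\frac\Phi{\Phi'}x_2^2-C[\gamma]|\xi|^2\ge-C[\gamma]|\xi|^2 .
\end{align*}

For \eqref{E2} we treat the two parts of $\pa_iE_\gamma$ separately. We have $\sum_i\alpha_iJ_i=\alpha_*Pe^\Pi\na\Pi$. Since $p$ is nonincreasing, $Pe^\Pi\ge p(\hM)^2\Phi(\hM)=m(\hM)$. Hence
\[
\sum_i\alpha_iJ_i\cdot\na\gamma(\Pi)\ge\alpha_*\gamma'(\Pi)m(\hM)|\na\Pi|^2=\alpha_*\gamma'(\Pi)|\na\Lambda(\hM)|^2 .
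\]
Next, with $z=u/M$ we have $J_i=m(\na z_i+z_i\na\log V)$ and $\sum_iJ_i=m\na\log V$. So $|\na\log V|+|\na z|\le C|J|/m$. Since $\na M=(\Phi/\Phi')\na\log V$ and $\Phi/\Phi'\le1$, we infer that
\[
|\na u|\le C|J|/m,\qquad\gamma'(\Pi)|\na M|\le C[\gamma]\,|J|/m .
\]
Consequently,
\[
|\na(\cE_\ell\,\pa_i\ell)|=\big|\big(\gamma'(\Pi)\na M+\cE_{\ell\ell}\na\ell\big)\pa_i\ell+\cE_\ell\na\pa_i\ell\big|\le C[\gamma]\,|J|/m .
\]
As $|J|^2/m=\cJ/M\le2\cJ$, inequality \eqref{E2} follows.
\end{proof}

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

\noindent{\bf Step 1: discretization.}
Let $\tau=1/N$ with $N\ge3$, and let $u_*=\frac1{2n}(1,\ldots,1)$. Put $u^{0,\tau}=(1-\tau)u^0+\tau u_*$. This function takes values in a compact subset of $\cD$, and $M^{0,\tau}\le\max\{M^0,1/2\}$. Put $u_D^\tau=u_D$ if $u_D\in\cD$, and $u_D^\tau=(1-\tau)u_D+\tau u_*$ otherwise. Let $r^\tau=\chi_\tau(M)r$, where $\chi_\tau:[0,1]\to[0,1]$ is continuous, equals $1$ on $[0,1-2\tau]$, and vanishes on $[1-\tau,1]$.

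Starting from $u^{0,\tau}$, we seek functions $u^j\in u_D^\tau+(H^1_D)^n$, $j\ge1$, each with values in a compact subset of $\cD$, such that
\begin{equation}\label{disc}
\int_\Omega\Big(\frac{u_i^j-u_i^{j-1}}\tau\phi+\alpha_iJ_i^j\cdot\na\phi-r_i^\tau(u^j)\phi\Big)dx=0\quad\mbox{for all }\phi\in H^1_D .
\end{equation}

\medskip\noindent{\bf Step 2: fixed point.}
The inverse of $u\mapsto v$ is $U(v)=\Phi^{-1}(V)v/V$, with $U(0)=0$. We extend it to a bounded continuous map on $\R^n$ by $U(v)=U(v_+)$. Since $v_i=u_ig(M)\ge\Phi(u_i)$, we have $U_i(v)\le\Phi^{-1}((v_i)_+)$. Given $u^{j-1}$ and $L>0$, define
\[
B_i(x,v)=U_i(v)-u_i^{j-1}(x)-\tau r_i^\tau(U(v)),\qquad P_L(V)=p\big(\Phi^{-1}(\min\{V_+,L\})\big)^2 .
\]
The function $B$ is bounded. Moreover, $u_i^{j-1}$ has a positive lower bound, and $r_i^\tau$ is uniformly continuous and nonnegative on $\{u_i=0\}$. So there is $\delta\in(0,\min_iv_{D,i}^\tau)$ such that
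\begin{equation}\label{sign}
B_i(x,v)<0\quad\mbox{whenever }v_i<\delta .
\end{equation}

For $\tilde v\in L^2(\Omega)^n$ and $\sigma\in[0,1]$, the Lax--Milgram lemma gives a unique $v\in v_D^\tau+(H^1_D)^n$ with
\[
\int_\Omega\big(\tau\alpha_iP_L(\tilde V)\na v_i\cdot\na\phi+(v_i-v_{D,i}^\tau)\phi\big)dx=\sigma\int_\Omega\big(\tilde v_i-v_{D,i}^\tau-B_i(x,\tilde v)\big)\phi\,dx
\]
for all $\phi\in H^1_D$. The map $(\tilde v,\sigma)\mapsto v$ is continuous and compact with values in $L^2(\Omega)^n$, and it is constant for $\sigma=0$. A fixed point satisfies
\begin{equation}\label{fix}
\int_\Omega\Big(\tau\alpha_iP_L(V)\na v_i\cdot\na\phi+\big((1-\sigma)(v_i-v_{D,i}^\tau)+\sigma B_i(x,v)\big)\phi\Big)dx=0 .
\end{equation}
By \eqref{sign}, the choice $\phi=(\delta-v_i)_+$ gives $v_i\ge\delta$.

If $|\Gamma_D|>0$, the choice $\phi=v_i-v_{D,i}^\tau$ bounds $v$ in $H^1$, uniformly in $\sigma$. If $\Gamma_D=\emptyset$, the choice $\phi=v_i-\av{v_i}$ bounds $\na v$ in $L^2$. The mean $\av V$ is then bounded too. Otherwise $V\to\infty$ in measure along a sequence of fixed points, so that $\sum_i\av{B_i}\to1-\av{M^{j-1}}>0$, contradicting \eqref{fix} with $\phi=1$. The Leray--Schauder theorem thus gives a solution $v$ of \eqref{fix} with $\sigma=1$. Set $u^j=U(v)$. If $\Gamma_D=\emptyset$, then $\phi=1$ and (H4) yield
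\begin{equation}\label{mass}
1-\av{M^j}\ge(1+\tau C_R)^{-1}\big(1-\av{M^{j-1}}\big).
\end{equation}

It remains to remove $L$. Let $Y=\int_0^VP_L(s)\,ds$. Dividing \eqref{fix} by $\tau\alpha_i$ and summing over $i$, we get
\[
\int_\Omega\na Y\cdot\na\phi\,dx=\int_\Omega\beta_0\,\phi\,dx\quad\mbox{for all }\phi\in H^1_D,
\]
where $\|\beta_0\|_{L^\infty}$ is bounded independently of $L$. Stampacchia's estimate \cite{Sta65} for this problem reads $\|Y-Y_0\|_{L^\infty}\le C\|\beta_0\|_{L^\infty}$, where $Y_0$ is the Dirichlet value of $Y$, or its mean if $\Gamma_D=\emptyset$. For large $L$, we have $Y_0=Q(M_D^\tau)$ in the first case. In the second case, \eqref{mass} bounds $\operatorname{ess\,inf}Y$ independently of $L$. So $Y$ is bounded independently of $L$. Since $\int_0^LP_L\,ds=Q(\Phi^{-1}(L))\to\infty$, we obtain $V\le L$ for large $L$. Then $u^j$ solves \eqref{disc} and has the required properties.

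\medskip\noindent{\bf Step 3: uniform estimates.}
Let $u^\tau(t)=u^j$ for $t\in((j-1)\tau,j\tau]$, and fix $T\in\N$. From now on, constants may depend on $T$ but not on $\tau$. In Steps 3 and 4 we omit the superscript $\tau$ on functions of $u^\tau$.

Let $G\in C^2(\cD)$ be convex with $G'(u_D^\tau)=0$. Then $\pa_iG(u^j)\in H^1_D$, and \eqref{disc} gives
\begin{equation}\label{dG}
\int_\Omega\frac{G(u^j)-G(u^{j-1})}\tau\,dx+\sum_i\alpha_i\int_\Omega J_i^j\cdot\na\pa_iG(u^j)\,dx\le\int_\Omega r^\tau(u^j)\cdot G'(u^j)\,dx .
\end{equation}
There is $M_*\in[1/2,1)$ such that \eqref{P1} holds for $F(u^\tau(t))$, uniformly in $\tau$ and $0<t\le T$, whenever $F$ is locally Lipschitz on $\cD$ and vanishes for $M\le M_*$. If $|\Gamma_D|>0$, take $M_*=\max\{M_D,1/2\}$. If $\Gamma_D=\emptyset$, use \eqref{mass} and Markov's inequality. Choosing $F=(\Lambda(M)-\Lambda(M_*))_+$ and using \eqref{basic2}, we get
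\begin{equation}\label{LJ}
\int_\Omega\Lambda(M)^2dx\le C+C\int_\Omega\cJ\,dx .
\end{equation}

Let $\theta=\theta_0$ if (H3)(a) holds, and $\theta=0$ otherwise. Put
\[
G_0(u)=h_\theta(u)-h_\theta(u_D^\tau)-h_\theta'(u_D^\tau)\cdot(u-u_D^\tau)\ge0 .
\]
In both cases $h_\theta'(u_D^\tau)$ is bounded. By \eqref{Theta} and Lemma \ref{lem.basic}, $G_0\le C+\Psi(M)$, so $\int_\Omega G_0(u^{0,\tau})dx\le C$. In case (a), \eqref{Theta} gives $r\cdot G_0'\le C|r|+R_+\log_+\Phi(M)$. In case (b), $r\cdot G_0'$ is bounded above by a majorant. Thus, in both cases,
\begin{equation}\label{rG}
r^\tau\cdot G_0'\le\eps\Lambda^2+C_\eps\quad\mbox{for every }\eps>0 .
\end{equation}
We sum \eqref{dG} with $G=G_0$ over $j$, and apply Lemma \ref{lem.theta}, \eqref{LJ}, and \eqref{rG} with small $\eps$. The result is
\begin{equation}\label{est}
\int_{\Omega_T}\big(\cJ+\Lambda(M)^2\big)dxdt\le C .
\end{equation}

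\medskip\noindent{\bf Step 4: no concentration at saturation.}
We claim that
\begin{equation}\label{tail}
\lim_{L\to\infty}\sup_\tau\int_{\Omega_T\cap\{V>L\}}p(M)q(M)\,dxdt=0 .
\end{equation}
By \eqref{est}, $|\Omega_T\cap\{V>L\}|\to0$ uniformly in $\tau$. In case (b), the claim therefore follows from $pq=o(\Lambda^2)$.

Consider case (a). Let $\gamma$ be as in Lemma \ref{lem.E} with $[\gamma]<\infty$, and suppose that $\gamma=0$ on $(-\infty,k]$, where $k\ge k_*$ and
\[
M_k:=\Phi^{-1}(e^{k-\ell^*})>M_* .
\]
Then $E_\gamma=0$ for $M\le M_k$. By Lemmas \ref{lem.theta} and \ref{lem.E}, the function
\[
G=E_\gamma+C_*\max\{1,2/\alpha_*\}\,[\gamma]\,G_0
\]
is nonnegative and convex, and $\sum_i\alpha_iJ_i\cdot\na\pa_iG\ge\alpha_*\gamma'(\Pi)|\na\Lambda(\hM)|^2$. For large $k$ we also have $G'(u_D^\tau)=0$. By \eqref{E1} and \eqref{rG}, $r^\tau\cdot G'\le R_+\gamma(\Pi)+C[\gamma](1+\Lambda^2)$. Hence \eqref{dG} and \eqref{est} give
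\begin{equation}\label{key}
\alpha_*\int_{\Omega_T}\gamma'(\Pi)|\na\Lambda(\hM)|^2dxdt\le\int_\Omega E_\gamma(u^{0,\tau})\,dx+\int_{\Omega_T}R_+\gamma(\Pi)\,dxdt+C[\gamma],
\end{equation}
where $C$ does not depend on $\gamma$.

Fix a convex $\gamma_0\in C^2(\R)$ with $\gamma_0=0$ on $(-\infty,0]$ and $\gamma_0'=1$ on $[1,\infty)$, and let $\gamma_k=\gamma_0(\cdot-k)$. We show that for $\gamma=\gamma_k$ the three terms on the right of \eqref{key} tend to zero as $k\to\infty$, uniformly in $\tau$. For $0\le l\le\ell^*$ we have
\[
\gamma_k(\log\Phi(s)+l)\le\mathbf 1_{\{s>M_k\}}\log_+\Phi(s).
\]
So the first term is at most $\int_\Omega(\Psi(M^0)-\Psi(M_k))_+dx$, which tends to zero by dominated convergence. The second term tends to zero by (H3)(a) and \eqref{est}. For the third, \eqref{basic1} gives
\[
[\gamma_k]\le C(1-M_k)+\sup_{s\ge M_k}\Phi(s)/\Phi'(s)\to0 .
\]

Let $L_k=\Lambda(\Phi^{-1}(e^{k+1}))$, so that $\gamma_k'(\Pi)=1$ where $\Lambda(\hM)>L_k$. From $M\le\hM$, \eqref{P1} and \eqref{key}, we obtain
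\[
\sup_\tau\int_{\Omega_T}(\Lambda(M)-L_k)_+^2dxdt\le C\sup_\tau\int_{\Omega_T}\big|\na(\Lambda(\hM)-L_k)_+\big|^2dxdt\to0 .
\]
Thus $\Lambda(M)^2$ is uniformly integrable. Now \eqref{tail} follows from \eqref{basic1}.

\medskip\noindent{\bf Step 5: limit $\tau\to0$.}
Let $F$ be Lipschitz with compact support. Since $|\na v|^2=(g/P)\cJ$, estimate \eqref{est} shows that
\begin{equation}\label{Fv}
F(v^\tau)-F(v_D^\tau)\quad\mbox{is bounded in }L^2(0,T;H^1_D).
\end{equation}
Moreover, $J^\tau$ and $r^\tau(u^\tau)$ are bounded in $L^1(\Omega_T)$, because $|J|=(pq\,\cJ)^{1/2}$ and $|r|=o(\Lambda^2)$.

Choose compactly supported Lipschitz maps $F_L$ with $|F_L|\le2$ and $|F_L-U|\le1/L$ on $\{V\le L\}$. Then $\sup_\tau\|u^\tau-F_L(v^\tau)\|_{L^1(\Omega_T)}\to0$ as $L\to\infty$. Let $\rho_\eps$ be a mollifier in $x$, and let $\Omega'\Subset\Omega$ be a ball. Together with \eqref{Fv}, we get
\[
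\sup_\tau\|u^\tau-\rho_\eps*u^\tau\|_{L^1(\Omega'\times(0,T))}\to0\quad\mbox{as }\eps\to0 .
\]
For fixed $\eps$, equation \eqref{disc} and the $L^1$ bounds show that $\rho_\eps*u^\tau$ is bounded in $BV(\Omega'\times(0,T))$. So the uniformly bounded family $(u^\tau)$ is relatively compact in $L^1(\Omega_T)$. Along a diagonal subsequence, $u^\tau\to u$ a.e.\ in $\Omega\times(0,\infty)$.

By Fatou's lemma, $\Lambda(M)\in L^2(\Omega_T)$, and hence $M<1$ a.e. Therefore $v^\tau\to v$ a.e., and \eqref{Fv} gives \eqref{trunc}. It also gives
\begin{equation}\label{wconv}
\chi(v^\tau)\na v^\tau\rightharpoonup\chi(v)\na v\quad\mbox{weakly in }L^2(\Omega_T)\quad\mbox{for all }\chi\in C_c([0,\infty)^n).
\end{equation}
Let $0\le\chi\le1$ with $\chi=1$ on $\{V\le L\}$. By \eqref{wconv}, $\chi(v^\tau)J^\tau\rightharpoonup\chi(v)J$. Letting $L\to\infty$, we see that $J\in L^1(\Omega_T)$. By \eqref{est} and \eqref{tail},
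\[
\sup_\tau\int_{\Omega_T}(1-\chi(v^\tau))|J^\tau|\,dxdt\le C\sup_\tau\Big(\int_{\Omega_T\cap\{V^\tau>L\}}(pq)(M^\tau)\,dxdt\Big)^{1/2}\to0
\]
as $L\to\infty$. Hence $J^\tau\rightharpoonup J$ weakly in $L^1(\Omega_T)$.

Any continuous function of $u^\tau$ that is $o(\Lambda^2)$ converges in $L^1(\Omega_T)$, by \eqref{est} and Vitali's theorem. In particular, $r^\tau(u^\tau)\to r(u)$ in $L^1(\Omega_T)$. After a summation by parts in time, we can pass to the limit in \eqref{disc} and obtain \eqref{weak}.

\medskip\noindent{\bf Step 6: entropy inequality.}
Let $u_D\in\cD$, and let $f$ be a majorant. Inequality \eqref{dG} with $G=h^*(\cdot|u_D)$ yields
\[
H[u^j]+\tau I[u^j]\le H[u^{j-1}]+\tau\int_\Omega\chi_\tau(M^j)f(u^j)\,dx .
\]
We sum over $j$ and let $\tau\to0$. The last term converges by Vitali's theorem, and $H[u^{0,\tau}]\to H[u^0]$ by dominated convergence. Fatou's lemma gives $H[u(t)]\le\liminf H[u^\tau(t)]$ for a.e.\ $t$. If $\Psi=o(\Lambda^2)$, then $H[u^\tau]\to H[u]$ in $L^1(0,T)$, and hence at a.e.\ time $s$ along a subsequence.

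For the dissipation, we apply \eqref{wconv} to the function $\chi(v)(P/(v_i+\eps))^{1/2}$, with $\chi$ as above, and use the weak lower semicontinuity of the $L^2$ norm. We then let $\eps\to0$ and $L\to\infty$. This proves \eqref{EI}, and thus (i).

\medskip\noindent{\bf Step 7: higher integrability.}
Under the hypotheses of (ii), Lemma \ref{lem.asy} shows that (H3)(a) holds, so \eqref{key} is available. Let $0<\beta<1$ and $s=b+\kappa-1+\beta$. Fix a large $k$, and define $\gamma$ by $\gamma(k)=0$ and
\[
\gamma'(x)=\gamma_k'(x)\big(1-\Phi^{-1}(e^x)\big)^{-\beta}.
\]
This function is convex and of class $C^2$. By \eqref{K}, $\Phi/\Phi'\le C(1-M)$, so the function $x\mapsto\log(1-\Phi^{-1}(e^x))$ is Lipschitz. It follows that
\[
(\gamma'+\gamma'')(\log\Phi(M)+l)\le C(1-M)^{-\beta}\quad\mbox{for }0\le l\le\ell^* .
\]
Since $\beta<1$, we have $[\gamma]<\infty$. Also, $E_\gamma(u^{0,\tau})$ is bounded, because $\sup M^0<1$. Since $\mu+\beta+\kappa<s$, Lemma \ref{lem.asy} gives
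\[
R_+\gamma(\Pi)\le C(1-M)^{-\mu-\beta}\log_+\Phi(M)\le\eps(1-M)^{-s}+C_\eps .
\]
With $L=(1-\Phi^{-1}(e^{k+1}))^{-s/2}$, the same lemma gives
\[
\gamma'(\Pi)|\na\Lambda(\hM)|^2\ge c\,\big|\na\big((1-\hM)^{-s/2}-L\big)_+\big|^2 .
\]
We insert both bounds into \eqref{key} and use \eqref{P1} and $M\le\hM$:
\[
\int_{\Omega_T}(1-M^\tau)^{-s}dxdt\le C\eps\int_{\Omega_T}(1-M^\tau)^{-s}dxdt+C_\eps .
\]
The integral is finite for each $\tau$, so it is bounded uniformly in $\tau$. Fatou's lemma proves (ii). \hfill$\Box$

\begin{remark}\label{rem.sharp}
The function $S=\sum_iu_i/\alpha_i$ is bounded and satisfies $\pa_tS=\Delta Q(M)+\sum_ir_i/\alpha_i$ in distributions. Let $\varphi=(\rho^2-|x-x_0|^2)_+^3$ be supported in $\Omega$. Then $\Delta\varphi\ge-K\varphi$ for some $K>0$. If $\sum_ir_i/\alpha_i\ge K(1+Q(M))$, then $\frac d{dt}\int_\Omega S\varphi\,dx\ge K\int_\Omega\varphi\,dx$, so there is no global solution. For $b>1$, this applies when all $r_i$ are large multiples of $(1-M)^{1-b}$. For $b<1$, it already applies to large constant reactions.
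\end{remark}

\section{Proof of Theorem \ref{thm.decay}}\label{sec.decay}

Put $\lambda=\lambda_1\omega_1$. Call $u:\Omega\to\cD_0$ \emph{admissible} if $\Lambda(M)\in L^2(\Omega)$, $I[u]<\infty$, $F(v)-F(v_D)\in H^1_D$ for all $F$ as in \eqref{trunc}, and $\av u=u_D$ in case $\Gamma_D=\emptyset$. The solution is admissible at a.e.\ time. We shall find $c,C,\vartheta>0$ such that all admissible functions satisfy
\begin{equation}\label{EED}
I\ge2\lambda(1-CH^\vartheta)H\qquad\mbox{and}\qquad I\ge cH .
\end{equation}
By Lemmas \ref{lem.basic} and \ref{lem.theta} and the hypothesis on $\Psi$,
\begin{equation}\label{hbounds}
h^*(u|u_D)\ge\tfrac12|u-u_D|^2,\qquad h^*(\cdot|u_D)=o(\Lambda^2).
\end{equation}
By truncation and \eqref{basic2}, $(\Lambda(M)-L)_+\in H^1_D$ for admissible $u$ and $L>\Lambda(M_D)$.

\medskip\noindent{\bf Step 1: small entropy.}
Define the Euclidean norm $|y|_*^2=\sum_i\alpha_ip(M_D)^2y_i^2/v_{D,i}$, and put $\varrho=|v-v_D|_*$. The Jacobian of $u\mapsto v$ at $u_D$ is the invertible matrix $W=\diag(v_{D,i})h''(u_D)$. By \eqref{defA},
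\[
|W\xi|_*^2=\xi\cdot h''(u_D)A(u_D)\xi\ge\omega_1\,\xi\cdot h''(u_D)\xi\quad\mbox{for }\xi\in\R^n .
\]
Since $p$ is locally Lipschitz, so are $h''$ and the Jacobian of $u\mapsto v$. By Taylor's formula there is $\delta_0>0$ such that $\{\varrho\le2\delta_0\}$ is a compact subset of $\cD$ and, for $0<\delta\le\delta_0$,
\begin{align}
&|\na v|_*^2\le(1+C\delta)\,\iota,\qquad h^*(u|u_D)\le\frac{1+C\delta}{2\omega_1}\varrho^2&&\mbox{where }\varrho\le2\delta,\label{near}\\
&|u-u_D|\ge c\delta&&\mbox{where }\varrho\ge\delta/2.\label{far}
\end{align}

We first treat the set $\{\varrho\le\delta\}$. Let
\[
\zeta=\min\{\varrho,(2\delta-\varrho)_+\}\,\frac{v-v_D}{\varrho}.
\]
As a function of $v$, this is $1$-Lipschitz for the norm $|\cdot|_*$. It equals $v-v_D$ for $\varrho\le\delta$ and vanishes for $\varrho\ge2\delta$. Thus $\zeta\in(H^1_D)^n$ and $\int_\Omega|\na\zeta|_*^2dx\le(1+C\delta)I$. Moreover,
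\[
|\zeta-W(u-u_D)|\le C|u-u_D|^2/\delta ,
\]
by Taylor's formula where $\varrho\le\delta$ and by \eqref{far} elsewhere. If $\Gamma_D=\emptyset$, this gives $|\av\zeta|\le CH/\delta$. For both types of boundary conditions, the variational characterization of $\lambda_1$ and \eqref{near} now yield
\begin{equation}\label{part1}
\int_{\{\varrho\le\delta\}}h^*(u|u_D)\,dx\le\frac{1+C\delta}{2\omega_1}\int_\Omega|\zeta|_*^2dx\le\frac{1+C\delta}{2\lambda}I+C\frac{H^2}{\delta^2}.
\end{equation}

For the complement, fix $L$ such that $\Lambda(M)<L$ where $\varrho\le2\delta_0$, and put
\[
F=\min\{(2\varrho/\delta-1)_+,1\}+(\Lambda(M)-L)_+ .
\]
By \eqref{hbounds}, $h^*(u|u_D)\le CF^2$ where $\varrho>\delta$. By \eqref{basic2} and \eqref{near}, $|\na F|^2\le C\delta^{-2}\iota$. By \eqref{hbounds} and \eqref{far}, $|\{F\ne0\}|\le CH/\delta^2$. If $H/\delta^2$ is small enough, \eqref{P2} therefore gives
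\begin{equation}\label{part2}
\int_{\{\varrho>\delta\}}h^*(u|u_D)\,dx\le C\delta^{-2-2\nu}H^\nu I .
\end{equation}
For small $H>0$ we choose $\delta=H^\vartheta$ with $\vartheta=\nu/(3+2\nu)\le1/5$. Adding \eqref{part1} and \eqref{part2}, we find
\[
H\le\frac{1+CH^\vartheta}{2\lambda}I+CH^{1+\vartheta}.
\]
This proves the first inequality in \eqref{EED} for small $H$. For the other values of $H$ it is trivial after enlarging $C$.

\medskip\noindent{\bf Step 2: arbitrary entropy.}
Take $L$ so large that \eqref{P1} applies to $(\Lambda(M)-L)_+$, with one constant for all admissible $u$. If $\Gamma_D=\emptyset$, this is possible because $\av M=M_D<1$. Then
\begin{equation}\label{large}
\int_\Omega(\Lambda(M)-L)_+^2dx\le CI,\qquad\mbox{and so}\qquad H\le C(1+I).
\end{equation}
In view of Step 1 and \eqref{large}, the second inequality in \eqref{EED} follows once we show that $I[u^k]\to0$ implies $H[u^k]\to0$ for admissible $u^k$.

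Let $F$ be a compactly supported Lipschitz map with $F(v)=v$ where $\Lambda(M)\le2L$. Since $|\na F(v)|^2\le C\iota$, every subsequence of $F(v^k)$ has a further subsequence that converges in $L^2$ to a constant. By \eqref{large}, $|\{F(v^k)\ne v^k\}|\to0$. So $u^k$ converges in measure to a constant along that subsequence. The boundary condition, or the prescribed mean, shows that this constant is $u_D$. Finally, \eqref{hbounds}, \eqref{large} and Vitali's theorem give $H[u^k]\to0$.

\medskip\noindent{\bf Step 3: conclusion.}
The function $f=0$ is a majorant. By \eqref{EI}, $H(t)=H[u(t)]$ agrees a.e.\ with a nonincreasing function bounded by $H_0=H[u^0]$, and $H'\le-I$ in distributions. The second inequality in \eqref{EED} gives $H(t)\le H_0e^{-ct}$. The first one then gives
\[
H'\le-2\lambda\big(1-CH_0^\vartheta e^{-c\vartheta t}\big)H .
\]
Hence $H(t)\le H_0\exp(C'H_0^\vartheta)e^{-2\lambda t}$. Together with \eqref{hbounds}, this proves the theorem. \hfill$\Box$

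\section{Proof of Theorem \ref{thm.uniq}}\label{sec.uniq}

The range of $\bar u$ is a compact subset of $\cD$. Let $O\Subset\cD$ be an open neighborhood of it, and choose $\chi\in C_c^\infty(\cD)$ with $0\le\chi\le1$ and $\chi=1$ on $O$. If $f_0$ is a majorant, then so is
\[
f=\chi\,r\cdot(w-w_D)+(1-\chi)f_0 .
\]
Put $\cH(t)=\int_\Omega h^*(u(t)|\bar u(t))\,dx$ and $\mathcal B(t)=\{x\in\Omega:u(x,t)\notin O\}$. Since $h''\ge\mathrm{Id}$,
\begin{equation}\label{bad}
\|u(t)-\bar u(t)\|_{L^2}^2+|\mathcal B(t)|\le C\cH(t).
\end{equation}

We start from the identity
\[
h^*(u|\bar u)=h^*(u|u_D)-(\bar w-w_D)\cdot u+\big((\bar w-w_D)\cdot\bar u-h^*(\bar u|u_D)\big).
\]
To the first term we apply \eqref{EI} with $s=0$. For the second, we use \eqref{weak} with the Lipschitz test function $\bar w_i-w_{D,i}$, cut off in time. The third has time derivative $\bar u\cdot\pa_t\bar w$. Since $\bar u(0)=u^0$, we obtain, for a.e.\ $t$,
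\[
\cH(t)\le\int_{\Omega_t}\Big(-\iota+\sum_i\alpha_iJ_i\cdot\na\bar w_i+f(u)-r(u)\cdot(\bar w-w_D)-\pa_t\bar u\cdot h''(\bar u)(u-\bar u)\Big)dxdt' .
\]
By \eqref{trunc}, the bounded function $\psi=\chi(u)(w-\bar w)$ belongs to $L^2(0,T;(H^1_D)^n)$. It satisfies
\[
|\psi-h''(\bar u)(u-\bar u)|\le C|u-\bar u|^2 .
\]
Indeed, this is Taylor's formula if $u\in O$, and otherwise $|u-\bar u|$ has a positive lower bound. Testing \eqref{strong} with $\psi_i$, we arrive at $\cH(t)\le\int_{\Omega_t}Z\,dxdt'$, where
\[
Z=-\iota+\sum_i\alpha_i\big(J_i\cdot\na\bar w_i+\bar J_i\cdot\na\psi_i\big)+f(u)-r(u)\cdot(\bar w-w_D)-r(\bar u)\cdot\psi+C|u-\bar u|^2
\]
is integrable on $\Omega_T$.

Put $m_i=\alpha_iPv_i$. Where $u\in O$, we have $\psi=w-\bar w$ and $m_i\ge c>0$. There, Young's inequality gives
\begin{align*}
Z&=-\sum_i\big(m_i|\na\psi_i|^2+(m_i-\bar m_i)\na\bar w_i\cdot\na\psi_i\big)+(r(u)-r(\bar u))\cdot\psi+C|u-\bar u|^2\\
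&\le C|u-\bar u|^2 .
\end{align*}
On $\mathcal B(t)$ we use the bounds $|J|^2\le Cm\iota\le C\Lambda^2\iota$, $|\na\psi|^2\le C(1+\iota)$ and $|f|+|r|\le C(1+\Lambda^2)$. They give
\[
Z\le-\tfrac12\iota+C\big(1+\Lambda(M)^2\big).
\]
Choose $L>\Lambda(M_D)$ such that $\Lambda(M)\le L$ on $O$. If $|\mathcal B(t)|\le|\Omega|/2$, then \eqref{P2} for $(\Lambda(M)-L)_+$ and \eqref{basic2} imply
\[
\int_{\mathcal B(t)}\Lambda(M)^2dx\le2L^2|\mathcal B(t)|+C|\mathcal B(t)|^\nu\int_{\mathcal B(t)}\iota\,dx .
\]
By \eqref{bad}, there is therefore $\eta>0$ such that $\int_\Omega Z(t)\,dx\le C\cH(t)$ for a.e.\ $t$ with $\cH(t)\le\eta$.

The function $Y(t)=\int_0^t\big(\int_\Omega Z\,dx\big)_+dt'$ is absolutely continuous, $Y(0)=0$, and $\cH\le Y$ a.e. Thus $Y'\le CY$ a.e.\ as long as $Y\le\eta$. By Gronwall's lemma and continuity, $Y=0$ on $[0,T]$. Now \eqref{bad} gives $u=\bar u$. \hfill$\Box$

\section{Appendix}

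\subsection*{Comparison with the hypotheses of \cite{DMZ19}}
In \cite[Theorem 1]{DMZ19} it is assumed that $a,b>1$, $|\Gamma_D|>0$, $u_D\in\cD$, $\sup M^0<1$, and that $p$ is decreasing and satisfies \eqref{oldp}. This gives (H1) and (H2), and (H4) is void. The reaction there is a sum $r=r^D+\tilde r$ of functions continuous on $\cD_0$. With $y=1-M$, they satisfy
\[
r^D\cdot(w-w_D)\le C\big(1+h^*(u|u_D)\big),\qquad|r^D|\le Cy^{-\eta},\qquad|\tilde r_i|\le Cu_i^sy^{-\mu},
\]
where $s>0$, $0\le\eta<b+\kappa-1$ and $0\le\mu<b-1$.

By Lemma \ref{lem.asy}, $\Lambda^2\asymp y^{1-b-\kappa}$ near saturation, and $\Psi\le Cy^{-\kappa}$. Hence $|r|$, $pq$ and $\Psi$ are all $o(\Lambda^2)$. From $\Phi(u_i)\le v_i\le\Phi(M)$ we get $|w_i|\le C(|\log u_i|+y^{-\kappa})$. It follows that $Cy^{-\mu-\kappa}$ is a majorant of $r$.

Finally, suppose that $r_i<0$ at a point of $\cD_0$ with $u_i=0$. By continuity, we may assume that the other components of this point are positive. Approaching it from $\cD$, we would get $r\cdot(w-w_D)\to+\infty$, which contradicts the existence of a majorant. So (H3) holds with alternative (b).

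In this setting, \eqref{EI} and the first bound in \eqref{large} give $\frac d{dt}H+\frac12I\le C$, with $C=0$ if $f=0$ is a majorant. This recovers the entropy inequality of \cite[Theorem 1]{DMZ19}.

\end{document}
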